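\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hyp}{Assumption [A]}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cut}{Cut}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Psp}{\mathscr{P}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\textup{\textbf{[A]}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{Isometries of Wasserstein spaces over Hadamard,\\ Alexandrov and RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
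\maketitle

\begin{abstract}
The isometries of a metric space $X$ act on the $p$-Wasserstein space over $X$. We find all the remaining isometries when $1<p<\infty$ and $X$ is a finite-dimensional geodesic space with negligible cut loci, other than an interval. This covers Hadamard, Alexandrov and RCD spaces of finite dimension. Additional isometries exist only if $p=2$ and $X$ splits off a line, and they rotate each measure around its barycenter along the Euclidean factor. Moreover, the Wasserstein space determines $X$. The proof relies on a scalar product of centred parts, which makes sense over any metric space and whose vanishing is a pointwise condition.
\end{abstract}

\section*{Introduction}

Kloeckner discovered in \cite{Klo10} that the quadratic Wasserstein space over $\R^n$ has isometries that do not come from $\R^n$: one may apply a fixed orthogonal map to all measures, each around its own barycenter. Nothing else occurs for $n\geqslant2$, whereas over the line there are also \emph{exotic} isometries, which change the shape of measures. He asked whether exotic isometries exist over other spaces, in particular over Hadamard spaces, and whether an isometry can fail to preserve Dirac masses. These questions are part of the \emph{rigidity problem}, which asks for the isometry group of the Wasserstein space $\Psp_p(X)$ in terms of the geometry of $X$. We solve this problem for a class of spaces that need not be smooth, and in which geodesics may branch or stop.

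\medskip

The statement below collects Theorems~\ref{res:dirac} and~\ref{res:fix}. Let $\Cut(x)$ be the set of points joined to $x$ by several minimizing geodesics. We say that $X$ has \emph{negligible cut loci} if, for each probability measure $\mu$, the points $x$ with $\mu(\Cut(x))=0$ are dense. If $X=\R^k\times Z$ and $R\in O(k)$, let
\begin{align}\label{def:rot}
\Phi_R\,\mu\coloneqq\big((u,z)\mapsto(m+R(u-m),z)\big)_{\#}\mu,\qquad\text{where } m\coloneqq\int u\,d\mu(u,z).
\end{align}

\begin{theorem*}
Let $1<p<\infty$, and let $X$ be a complete separable geodesic space of finite topological dimension with negligible cut loci.
\begin{enumerate}[label=\roman*)]
\item For any complete separable metric space $Y$, every isometry $\Psp_p(X)\to\Psp_p(Y)$ sends the Dirac masses onto the Dirac masses. If such an isometry exists, $X$ and $Y$ are therefore isometric.
\item Suppose that $X$ is not an interval. If $p\neq2$, the isometries of $\Psp_p(X)$ are the maps $g_\#$, where $g$ is an isometry of $X$. If $p=2$, they are the maps $g_\#\circ\Phi_R$ with $R\in O(k)$, where $\R^k$ is the Euclidean de Rham factor of $X$.
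\end{enumerate}
The assumptions hold for separable Hadamard spaces of finite topological dimension, for finite-dimensional Alexandrov spaces, and for $\mathrm{RCD}(K,N)$ spaces with $N<\infty$.
\end{theorem*}

Call $\Psp_p(X)$ \emph{rigid} if all its isometries have the form $g_\#$. As an illustration, let $T$ be a tripod. Then $\Psp_2(T\times T)$ is rigid, although $T\times T$ is a union of flat pieces. On the other hand, $\Psp_2(\R\times T)$ has exactly one nontrivial isometry fixing all Dirac masses. Over a closed convex subset of $\R^n$ of dimension at least two, $\Psp_2$ is rigid if and only if the set contains no line.

\medskip

Intervals have already been treated in \cite{Klo10,GTV20,CGKS24}, and for $1<p<\infty$ the only one of these Wasserstein spaces that is not rigid is $\Psp_2(\R)$. Within our class, both of Kloeckner's questions thus have a negative answer.

\medskip

The closest earlier result is due to Lenze \cite{Len26}, who solved the case of Riemannian manifolds with $p=2$. There, rigidity is equivalent to the absence of a Euclidean de Rham factor, and the Wasserstein space determines the manifold. Less was known over singular spaces. Bertrand and Kloeckner \cite{BK16} obtained the rigidity of $\Psp_2$ over geodesically complete Hadamard spaces under a negative curvature assumption, which excludes flat triangles. Santos-Rodr\'iguez \cite{San22} showed that Dirac masses are preserved over a class of compact non-branching metric measure spaces, and deduced rigidity for some positively curved manifolds. Che, Galaz-Garc\'ia, Kerin and Santos-Rodr\'iguez \cite{CGKS24} dealt with half-cylinders and suspensions, and proved that a Hilbert factor prevents rigidity when $p=2$. We refer to \cite{GTV22,BKTV25,BSTV26a} for normed spaces, to \cite{BSTV26b} for generic spaces, and to \cite{Var26} for compact subsets of the line. To our knowledge, the classification was open for each of the three classes named in the theorem, even for $p=2$.

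\medskip

Our main tool parallels an idea from Aussedat's work on tangent cones \cite[Section~2]{Aus25}. Once barycenters are removed, the product plan shows that the metric scalar product of two measure fields is nonnegative. Orthogonality then follows from a single inequality, and is a pointwise condition on the supports. A general metric space has no barycenters, but subtracting the optimal cost from the cost of the product plan has the same effect as removing them. We show that an isometry produces many pairs of measures that are orthogonal in this sense. Between two orthogonal measures every plan is optimal, so that the size of their supports is reflected in the dimension of the set of geodesics that join them. This dimension is a metric invariant, and we use it to recognize measures with one atom, and then with two. Passing from Dirac masses to two-point measures, and concluding by a Radon transform, is a scheme that goes back to \cite{Klo10,BK16}.

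\medskip

Some restrictions are necessary. There is an isometry of $\Psp_1([0,1])$ that does not preserve Dirac masses \cite{GTV20}, and the same map works for any $p$ over the non-geodesic space $([0,1],|x-y|^{1/p})$. We do not know whether the assumptions on the dimension and on the cut loci can be dropped. The latter fails for the plane with the maximum norm, over which rigidity still holds \cite{BKTV25}.

\medskip

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:centred} introduces the centred scalar product and counts geodesics between orthogonal measures. Dirac masses are identified in Section~\ref{sec:dirac}, and the isometries fixing them are classified in Section~\ref{sec:fix}. A lemma on affine maps is proved in the Appendix.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

We fix $1<p<\infty$. The letters $X,Y$ stand for complete separable metric spaces, measures are Borel, and isometries are surjective. The open ball of center $x$ and radius $r$ is $B(x,r)$.

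\paragraph{Geodesic spaces.}
A \emph{geodesic} is a curve $\gamma:[0,1]\to X$ with $d(\gamma_s,\gamma_t)=|s-t|\,\ell(\gamma)$, where $\ell(\gamma)\coloneqq d(\gamma_0,\gamma_1)$. An \emph{interval} is a space isometric to a connected subset of $\R$. The set of pairs $(x,y)$ with $y\in\Cut(x)$ is symmetric. It is also analytic, hence universally measurable. For $x,y\in X$, we write
\begin{align*}
f_{x,y}(z)\coloneqq d^p(x,z)-d^p(y,z).
\end{align*}

\begin{lem}\label{res:descent}
Let $X$ be geodesic. If $f_{x,y}(z)>0$ and $\gamma$ is a geodesic from $z$ to $x$, then $f_{x,y}(\gamma_t)<f_{x,y}(z)$ for all small $t>0$. In particular, $\{f_{x,y}=r\}$ is nowhere dense for any $r\neq0$.
\end{lem}

\begin{proof}
With $s=t\,d(x,z)$, we have $f_{x,y}(\gamma_t)\leqslant(d(x,z)-s)^p-(d(y,z)-s)_+^p$. At $s=0$, the right-hand side equals $f_{x,y}(z)$ and has a negative derivative. For negative levels, exchange $x$ and $y$.
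\end{proof}

\paragraph{Wasserstein spaces.}
Let $\Psp_p(X)$ be the set of probability measures with finite $p$-th moment, endowed with the $p$-Wasserstein distance $W$. The Dirac masses form a closed subset isometric to $X$. The \emph{potential} of $\mu\in\Psp_p(X)$ is the continuous function
\begin{align*}
U_\mu(z)\coloneqq W^p(\mu,\delta_z)=\int d^p(x,z)\,d\mu(x).
\end{align*}
It is linear in $\mu$, and $\int U_\mu\,d\nu=\int U_\nu\,d\mu$. We need the following facts from \cite[Chapters 4--6]{Vil09}. Finitely supported measures are dense, $W^p$ is jointly convex for the linear structure of measures, and for any $o\in X$,
\begin{align}\label{eq:tv}
W^p(\mu,\nu)\leqslant2^{p-1}\int d^p(o,x)\,d|\mu-\nu|(x).
\end{align}
Lastly, if $(x,z)$ and $(y,w)$ lie in the support of an optimal plan, then
\begin{align}\label{eq:mono}
d^p(x,z)+d^p(y,w)\leqslant d^p(x,w)+d^p(y,z).
\end{align}

\paragraph{Geodesics of measures.}
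Let $X$ be geodesic, and $e_t(\gamma)\coloneqq\gamma_t$. A \emph{dynamical plan} is a probability measure $\Pi$ on the geodesics of $X$ with $e_{0\#}\Pi,e_{1\#}\Pi\in\Psp_p(X)$. It is \emph{optimal} if $(e_0,e_1)_\#\Pi$ is an optimal plan. By measurable selection, every transport plan has the form $(e_0,e_1)_\#\Pi$. The geodesics of $\Psp_p(X)$ are exactly the curves $t\mapsto e_{t\#}\Pi$ with $\Pi$ optimal \cite{Lis07}.

We denote by $\G(\mu,\nu)$ the set of geodesics of $\Psp_p(X)$ from $\mu$ to $\nu$, with the uniform distance. Several dynamical plans may induce the same element of $\G(\mu,\nu)$. The next lemma, which is a form of the classical non-crossing argument, says that they agree on the speeds.

\begin{lem}\label{res:speed}
Let $\Pi,\Pi'$ be dynamical plans such that $\frac12(\Pi+\Pi')$ is optimal, and let $0<t<1$. If $e_{t\#}\Pi=e_{t\#}\Pi'$, then $(e_t,\ell)_\#\Pi=(e_t,\ell)_\#\Pi'$.
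\end{lem}

\begin{proof}
Let $\gamma,\gamma'\in\supp(\Pi+\Pi')$ have lengths $l,l'$ and satisfy $\gamma_t=\gamma'_t$. By \eqref{eq:mono} and the triangle inequality,
\begin{align*}
l^p+l'^p\leqslant(tl+(1-t)l')^p+(tl'+(1-t)l)^p,
\end{align*}
so that $l=l'$ by strict convexity. On a $\sigma$-compact set of full measure for both plans, $\ell$ is therefore a Borel function of $e_t$.
\end{proof}

\begin{lem}\label{res:unique}
Let $X$ be geodesic and $x\in X$.
\begin{enumerate}[label=\roman*)]
\item If $\mu(\Cut(x))=0$, then $\G(\delta_x,\mu)$ is a singleton.
\item If $\mu=\sum_ia_i\mu_i$ is a finite convex combination and each $\G(\delta_x,\mu_i)$ is a singleton, then so is $\G(\delta_x,\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, almost every geodesic is determined by its endpoint, so there is only one dynamical plan from $\delta_x$ to $\mu$. In the second case, assume that all $a_i>0$, and let $\rho_i$ be the density of $\mu_i$ with respect to $\mu$. A dynamical plan $\Pi$ from $\delta_x$ to $\mu$ equals $\sum_ia_i(\rho_i\circ e_1)\Pi$. Each $(\rho_i\circ e_1)\Pi$ is optimal, as it starts from a Dirac mass, so it induces the only element of $\G(\delta_x,\mu_i)$. This determines $e_{t\#}\Pi$ for all $t$.
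\end{proof}

\section{The centred scalar product}\label{sec:centred}

\begin{definition}
The \emph{centred scalar product} of $\mu,\nu\in\Psp_p(X)$ is
\begin{align*}
\langle\mu,\nu\rangle\coloneqq\frac12\left[\int U_\mu\,d\nu-W^p(\mu,\nu)\right].
\end{align*}
We call $\mu$ and $\nu$ \emph{orthogonal}, and write $\mu\perp\nu$, if $\langle\mu,\nu\rangle=0$.
\end{definition}

If $X=\R^n$ and $p=2$, then $\langle\mu,\nu\rangle$ is the maximum over all plans of $\int(x-m_\mu)\cdot(z-m_\nu)$, where $m_\mu,m_\nu$ are the barycenters. This is Gigli's metric scalar product \cite{Gig08} of the centred parts of $\mu$ and $\nu$, which explains the name. The goal of the section is the following lower bound.

\begin{prop}[Counting geodesics]\label{res:count}
Let $X$ be geodesic, and let $\mu\perp\nu$, where $\nu$ is not a Dirac mass. If $U_\nu$ takes at least $n+1$ values on $\supp\mu$, then $\G(\mu,\nu)$ contains a homeomorphic copy of $[0,1]^n$.
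\end{prop}

\begin{rem}[Branching]
One has to count the values of $U_\nu$ rather than the points of $\supp\mu$. Let $x,y,z,w$ be the leaves of a star with four unit edges. All plans between $\frac12(\delta_x+\delta_y)$ and $\frac12(\delta_z+\delta_w)$ are optimal, but they induce one and the same geodesic.
\end{rem}

We first prove a metric analogue of the observation of \cite[Section~2]{Aus25} that orthogonality of centred fields is local.

\begin{lem}[Orthogonality is pointwise]\label{res:local}
We have $\langle\mu,\nu\rangle\geqslant0$, with equality if and only if $f_{x,y}$ is constant on $\supp\nu$ for all $x,y\in\supp\mu$. In this case every plan between $\mu$ and $\nu$ is optimal, and there is a continuous function $\psi$ such that
\begin{align}\label{eq:split}
d^p(x,z)=U_\nu(x)+\psi(z)\qquad\text{on }\supp\mu\times\supp\nu.
\end{align}
\end{lem}

\begin{proof}
The integral $\int U_\mu\,d\nu$ is the cost of $\mu\otimes\nu$. Hence $\langle\mu,\nu\rangle\geqslant0$, with equality exactly when this plan is optimal. If it is, we may apply \eqref{eq:mono} to $(x,z),(y,w)$ and to $(x,w),(y,z)$. This gives $f_{x,y}(z)=f_{x,y}(w)$ for all $x,y\in\supp\mu$ and $z,w\in\supp\nu$. Conversely, integrating this identity against $d\mu(y)\,d\nu(w)$ gives \eqref{eq:split} with $\psi=U_\mu-\int U_\mu\,d\nu$, and then all plans have the same cost.
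\end{proof}

\begin{proof}[Proof of Proposition~\ref{res:count}]
The support of $m\coloneqq(U_\nu)_\#\mu$ has at least $n+1$ points. Partition $\R$ into $n+1$ Borel sets of positive $m$-measure. Let $C$ be the set of functions $\alpha:\R\to[-1,1]$ that are constant on each piece and satisfy $\int\alpha\,dm=0$. This is a convex body of dimension $n$. As $\nu$ is not a Dirac mass, there is a Borel function $\beta:X\to[-1,1]$ with $\int\beta\,d\nu=0$ and $\int\beta^2d\nu>0$. Take a dynamical plan $\Pi$ with $(e_0,e_1)_\#\Pi=\mu\otimes\nu$, and set
\begin{align*}
\Pi_\alpha\coloneqq\big(1+\alpha(U_\nu(\gamma_0))\,\beta(\gamma_1)\big)\,\Pi,\qquad\alpha\in C.
\end{align*}
This dynamical plan joins $\mu$ to $\nu$, and is optimal by Lemma~\ref{res:local}. We obtain a map $C\to\G(\mu,\nu)$, which is continuous by \eqref{eq:tv}. Since $C$ is compact, it remains to check that the map is injective.

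Suppose that $\Pi_\alpha$ and $\Pi_{\alpha'}$ induce the same curve. By Lemma~\ref{res:speed}, they give the same law to $(e_t,\ell)$ for $0<t<1$, hence also for $t=1$. By \eqref{eq:split}, we have $U_\nu(\gamma_0)=\ell^p(\gamma)-\psi(\gamma_1)$ almost everywhere, so they give the same law to $(U_\nu(\gamma_0),\gamma_1)$. Under $\Pi_\alpha$, this law is $(1+\alpha\otimes\beta)\,m\otimes\nu$. Thus $\alpha=\alpha'$.
\end{proof}

\section{Dirac masses}\label{sec:dirac}

We now introduce the class of spaces to which the results apply.

\begin{hyp}
The space $X$ is complete, separable, geodesic and of finite topological dimension. For every probability measure $\mu$ on $X$, the set $\{x\mid\mu(\Cut(x))=0\}$ is dense.
\end{hyp}

By Fubini's theorem, the last condition holds as soon as some $\sigma$-finite measure $\mathfrak m$ of full support satisfies $\mathfrak m(\Cut(z))=0$ for all $z$. Recall also that the topological dimension is at most the Hausdorff dimension.

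\begin{enumerate}[label=\emph{Example \Alph*.},wide,labelindent=0pt]
\item In a uniquely geodesic space, all cut loci are empty. Hence \A{} holds for separable Hadamard (that is, complete CAT(0)) spaces of finite topological dimension, such as locally finite Euclidean buildings or finite CAT(0) cube complexes.
\item In an $n$-dimensional Alexandrov space with curvature bounded below, each cut locus is $\mathcal H^n$-negligible \cite{OS94}, so \A{} holds. The same argument applies to complete connected Riemannian manifolds.
\item Let $(X,d,\mathfrak m)$ be an $\mathrm{RCD}(K,N)$ space with $N<\infty$ and $\supp\mathfrak m=X$. Its Hausdorff dimension is at most $N$ \cite{Stu06}, and each point is joined to $\mathfrak m$-almost every other by a unique geodesic \cite{GRS16}. Hence \A{} holds.
\end{enumerate}

\begin{theorem}\label{res:dirac}
Let $X$ satisfy \A, and let $\Phi:\Psp_p(X)\to\Psp_p(Y)$ be an isometry. There is an isometry $g:X\to Y$ such that $\Phi\delta_x=\delta_{g(x)}$ for all $x\in X$.
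\end{theorem}

Although $\Phi$ need not be linear, it pulls back the convex combinations of $\Psp_p(Y)$ to a second convex structure on $\Psp_p(X)$. The proof compares the two structures, by means of the next lemma. No use is made of \A{} in it, so that it can be applied to $\Phi^{-1}$ as well.

\begin{lem}\label{res:mix}
Let $X,Y$ be geodesic, $\Phi:\Psp_p(X)\to\Psp_p(Y)$ an isometry, and $\lambda=\Phi^{-1}\delta_y$ for some $y\in Y$. Given a finitely supported probability measure $\mu=\sum_ia_i\delta_{x_i}$, let
\begin{align*}
\sigma\coloneqq\Phi^{-1}\Big(\sum_ia_i\,\Phi\delta_{x_i}\Big).
\end{align*}
Then $\lambda\perp\sigma$, and $U_\sigma=U_\mu$ on $\supp\lambda$. If moreover each $\G(\lambda,\delta_{x_i})$ is a singleton and $U_\mu$ is not constant on $\supp\lambda$, then $\sigma$ is a Dirac mass.
\end{lem}

\begin{proof}
By convexity of $W^p$, for every $z\in X$,
\begin{align*}
U_\sigma(z)=W^p(\Phi\sigma,\Phi\delta_z)\leqslant\sum_ia_iW^p(\Phi\delta_{x_i},\Phi\delta_z)=U_\mu(z).
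\end{align*}
By linearity of $W^p(\cdot,\delta_y)$,
\begin{align*}
W^p(\sigma,\lambda)=\sum_ia_iW^p(\Phi\delta_{x_i},\delta_y)=\sum_ia_iW^p(\delta_{x_i},\lambda)=\int U_\mu\,d\lambda.
\end{align*}
Therefore $2\langle\sigma,\lambda\rangle=\int(U_\sigma-U_\mu)\,d\lambda\leqslant0$. Lemma~\ref{res:local} gives the opposite inequality, and the first two claims follow by continuity of the potentials.

Under the additional assumptions, each $\G(\delta_y,\Phi\delta_{x_i})$ is a singleton. By Lemma~\ref{res:unique}, so is $\G(\delta_y,\Phi\sigma)$, and hence so is $\G(\lambda,\sigma)$. Since $U_\sigma$ takes at least two values on $\supp\lambda$, Proposition~\ref{res:count} forces $\sigma$ to be a Dirac mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:dirac}]
We first note that $Y$ is geodesic. Indeed, $\Psp_p(Y)$ is geodesic, and a midpoint $\eta$ of $\delta_y,\delta_{y'}$ satisfies $\int(d^p(y,u)+d^p(u,y'))\,d\eta(u)=2(d(y,y')/2)^p$. By strict convexity, $\eta$ is concentrated on midpoints of $y,y'$. So $Y$ has midpoints, and it is complete.

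\step{Preimages of Dirac masses}
Suppose that the support of $\lambda=\Phi^{-1}\delta_y$ contains two distinct points $z_0,z_1$, and let $B\coloneqq B(z_0,d(z_0,z_1)/2)$. Any finitely supported $\mu$ on $B$ satisfies $U_\mu(z_0)<U_\mu(z_1)$. If $\lambda(\Cut(x_i))=0$ for each atom $x_i$ of $\mu$, then Lemmas~\ref{res:unique} and~\ref{res:mix} show that $\sigma$ is a Dirac mass. Such points $x_i$ are dense by \A, and the Dirac masses form a closed set. Hence
\begin{align}\label{eq:hull}
\text{all finite convex combinations of the measures }\Phi\delta_x,\ x\in B,\text{ belong to }\{\Phi\delta_x\mid x\in X\}.
\end{align}
We deduce from this that $X$ contains simplices of all dimensions, contrary to \A.

Let $(x_t)$ be a nonconstant geodesic in $B$ with $x_0=z_0$, and let $\Pi$ be an optimal dynamical plan inducing $\eta_t\coloneqq\Phi\delta_{x_t}$. Fix $0<t_0<\dots<t_n\leqslant1$, and let $\Pi_i$ be the image of $\Pi$ by the map $\gamma\mapsto(\gamma_{st_i})_{s\in[0,1]}$. For $a$ in the standard $n$-simplex, the dynamical plan $\Pi^a\coloneqq\sum_ia_i\Pi_i$ joins $\eta_0$ to $\sum_ia_i\eta_{t_i}$. Apply Lemma~\ref{res:mix} to $\mu=\sum_ia_i\delta_{x_{t_i}}$. Since $z_0\in\supp\lambda$, we get
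\begin{align*}
\int\ell^p\,d\Pi^a=\sum_ia_i\,d^p(z_0,x_{t_i})=U_\mu(z_0)=U_\sigma(z_0)=W^p\Big(\sum_ia_i\eta_{t_i},\eta_0\Big).
\end{align*}
Thus $\Pi^a$ is optimal for every $a$. The map $a\mapsto e_{1/2\,\#}\Pi^a=\sum_ia_i\eta_{t_i/2}$ is continuous, and by \eqref{eq:hull} it takes values in an isometric copy of $X$. If $a$ and $a'$ have the same image, Lemma~\ref{res:speed} shows that $\ell$ has the same law under $\Pi^a$ and $\Pi^{a'}$. Comparing moments,
\begin{align*}
\sum_i(a_i-a_i')\,t_i^q\int\ell^q\,d\Pi=0\qquad\text{for all }q\in(0,p].
\end{align*}
The integral is positive, and the functions $q\mapsto t_i^q$ are linearly independent, so $a=a'$. The $n$-simplex therefore embeds in $X$, as announced.

\step{Images of Dirac masses}
By the previous step, $\Phi^{-1}\delta_y=\delta_{j(y)}$ for a distance-preserving map $j:Y\to X$. Let $Y_0\subset Y$ be countable and dense. Apply \A{} to a measure charging each point of $j(Y_0)$. It gives a dense set of $x\in X$ such that $\Cut(x)\cap j(Y_0)=\emptyset$. For such an $x$, the set $\G(\Phi\delta_x,\delta_y)$ is a singleton for every $y\in Y_0$.

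Suppose that $\supp\Phi\delta_x$ contains two distinct points $w_0,w_1$, and pick $y\neq y'$ in $Y_0\cap B(w_0,d(w_0,w_1)/2)$. Lemma~\ref{res:mix}, applied to $\Phi^{-1}$ and $\mu=\frac12(\delta_y+\delta_{y'})$, says that $\Phi\big(\frac12(\delta_{j(y)}+\delta_{j(y')})\big)$ is a Dirac mass. This contradicts the previous step. So $\Phi\delta_x$ is a Dirac mass for a dense set of $x$, hence for all $x$. Then $j$ is onto, and we take $g=j^{-1}$.
\end{proof}

\section{Isometries fixing the Dirac masses}\label{sec:fix}

In this section, $X$ satisfies \A{} and is not an interval. After composition with $(g^{-1})_\#$, an isometry of $\Psp_p(X)$ fixes every Dirac mass. To describe what remains, we need the de Rham theorem of Foertsch and Lytchak. Products carry the distance $(\sum_id_i^2)^{1/2}$, and a space is \emph{irreducible} if it is not a product of two spaces with more than one point.

\begin{theorem*}[{\cite[Theorem~1.1]{FL08}}]
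A geodesic space $M$ of finite topological dimension is a product $M_0\times M_1\times\dots\times M_n$, where $M_0$ is a Euclidean space, possibly a point, and $M_1,\dots,M_n$ are irreducible and are neither points nor lines. Any two such decompositions have the same fibers, up to a permutation of $1,\dots,n$.
\end{theorem*}

In particular, every isometry of $M$ is the product of an isometry of $M_0$ and of isometries $M_i\to M_{s(i)}$, for some permutation $s$. We write $X=\R^k\times Z$, where $\R^k$ is the Euclidean factor and $Z=Z_1\times\dots\times Z_n$ collects the others.

\begin{theorem}\label{res:fix}
If $p\neq2$, the identity is the only isometry of $\Psp_p(X)$ that fixes every Dirac mass. If $p=2$, the isometries fixing every Dirac mass are the maps $\Phi_R$ of \eqref{def:rot}, with $R\in O(k)$.
\end{theorem}

That each $\Phi_R$ is such an isometry is known \cite{Klo10,CGKS24}. Indeed, the quadratic cost of a plan between measures with Euclidean barycenters $m,m'$ is
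\begin{align}\label{eq:bary}
|m-m'|^2+\int\big(|(u-m)-(u'-m')|^2+d^2(z,z')\big),
\end{align}
which does not change when $R$ is applied to both centred parts.

From now on, $\Phi$ is an isometry of $\Psp_p(X)$ fixing every Dirac mass. Then $U_{\Phi\mu}=U_\mu$ for all $\mu$, and
\begin{align*}
\int U_{\Phi\mu}\,d\Phi\nu=\int U_\mu\,d\Phi\nu=\int U_{\Phi\nu}\,d\mu=\int U_\nu\,d\mu.
\end{align*}
Consequently, $\Phi$ preserves the centred scalar product, and in particular orthogonality.

\subsection{Two-point measures}

Let $\Psp^{(2)}$ be the set of probability measures whose support has exactly two points.

\begin{prop}\label{res:two}
We have $\Phi(\Psp^{(2)})=\Psp^{(2)}$.
\end{prop}

Call a pair $(\lambda,z)\in\Psp^{(2)}\times X$ \emph{bad} if $d(z,\cdot)$ takes at least three values on $\supp\Phi\lambda$. Supports are lower semicontinuous under weak convergence, so the bad pairs form an open set. We rule them out in two lemmas. The first one is the last place where cut loci play a role.

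\begin{lem}\label{res:level}
Let $(\lambda,z)$ be bad, with $\supp\lambda=\{x,y\}$ and $f_{x,y}(z)\neq0$. Then $z$ is the only point of $X$ at which $f_{x,y}$ takes the value $f_{x,y}(z)$.
\end{lem}

\begin{proof}
Suppose that $f_{x,y}(z)=f_{x,y}(w)=r$ with $w\neq z$. Exchanging $x$ and $y$ if needed, we assume $r>0$.

\step{Reduction to unique geodesics}
By Lemma~\ref{res:descent}, there are arbitrarily short disjoint geodesic segments $I\ni z$ and $J\ni w$ whose images by $f_{x,y}$ both contain $[r-3\delta,r]$, for some $\delta>0$. Apply \A{} to the normalized length measure on $I\cup J$. It provides $x',y'$, arbitrarily close to $x,y$, such that $N\coloneqq(\Cut(x')\cup\Cut(y'))\cap(I\cup J)$ has zero length. If they are close enough, then $f_{x',y'}(I)$ and $f_{x',y'}(J)$ both contain $[r-2\delta,r-\delta]$. The set $f_{x',y'}(N)$ is negligible, since $f_{x',y'}$ is Lipschitz on $I\cup J$. We thus find $z'\in I\setminus N$ and $w'\in J\setminus N$ with $f_{x',y'}(z')=f_{x',y'}(w')$. Being bad is an open condition, so we may replace $x,y,z,w$ by $x',y',z',w'$, keeping the weights of $\lambda$. Each of $x,y$ is now joined to each of $z,w$ by a unique geodesic.

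\step{Comparison of dimensions}
Let $\nu\coloneqq(1-t)\delta_z+t\delta_w$, with $t>0$ so small that $U_\nu$ takes at least three values on $\supp\Phi\lambda$. By Lemma~\ref{res:local} we have $\lambda\perp\nu$, hence $\Phi\lambda\perp\Phi\nu$. Moreover, $\Phi\nu$ is not a Dirac mass, and $U_{\Phi\nu}=U_\nu$. By Proposition~\ref{res:count}, the space $\G(\Phi\lambda,\Phi\nu)$ contains a square, and so does the isometric space $\G(\lambda,\nu)$.

However, the plans between $\lambda$ and $\nu$ form a segment, and each comes from a single dynamical plan. So $\G(\lambda,\nu)$ is the image of a segment by a continuous affine map. Such a map is constant or injective, so its image is a point or an arc, which is a contradiction.
\end{proof}

\begin{lem}\label{res:nobad}
There is no bad pair.
\end{lem}

\begin{proof}
We begin with an observation. Let $(\lambda,z)$ be bad, with $\supp\lambda=\{x,y\}$. Moving $x$ slightly towards $z$ if necessary, we can arrange that $f\coloneqq f_{x,y}$ does not vanish at $z$. By openness and Lemma~\ref{res:level}, there is then $\rho>0$ such that
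\begin{align}\label{eq:alone}
f^{-1}(f(u))=\{u\}\qquad\text{for all }u\in B(z,\rho).
\end{align}
It follows that a sphere of radius $\delta\in(0,\rho)$ around $z$ has at most two points. Otherwise it would contain $u,u'$ with $f(u)$ strictly between $f(z)$ and $f(u')$. A geodesic from $z$ to $u'$ would then pass through $u$, although $d(z,u)=d(z,u')$.

Now fix $\lambda,z,f,\rho$ as above. Set $h(u)\coloneqq d(z,u)$ if $f(u)\geqslant f(z)$, and $h(u)\coloneqq-d(z,u)$ otherwise. By \eqref{eq:alone}, any path from $\{h>0\}$ to $\{h<0\}$ passes through $z$. Hence $h$ is continuous, and
\begin{align}\label{eq:height}
h(\gamma_t)=t\,h(\gamma_1)\qquad\text{for every geodesic $\gamma$ with }\gamma_0=z.
\end{align}
The argument used for the spheres shows that $h$ is injective on $B(z,\rho)$. If $h$ were injective on $X$, it would preserve distances by \eqref{eq:height}, and $X$ would be an interval. Up to changing the sign of $h$, we can therefore define
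\begin{align*}
r\coloneqq\inf\{s>0\mid h^{-1}(s)\text{ has at least two points}\}\in[\rho,\infty).
\end{align*}
All geodesics from $z$ to $\{h\geqslant r\}$ start with the arc $h^{-1}([0,r))$. So $h^{-1}(r)$ is a single point $o$, they all pass through $o$, and $d(o,\cdot)=|h-r|$ on $X$. By the definition of $r$, there are arbitrarily small spheres around $o$ with at least three points. By the initial observation, $o$ belongs to no bad pair.

Move both atoms of $\lambda$ along geodesics issued from $z$. This defines a geodesic $(\lambda_t)$ from $\delta_z$ to $\lambda$, with $\lambda_t\in\Psp^{(2)}$ for $t>0$ because $d(z,x)\neq d(z,y)$. Its image by $\Phi$ joins $\delta_z$ to $\Phi\lambda$, so \eqref{eq:height} gives $h_\#\Phi\lambda_t=(th)_\#\Phi\lambda$. The support of $h_\#\Phi\lambda$ has at least three points, since $(\lambda,z)$ is bad. For small $t$, the support of $h_\#\Phi\lambda_t$ thus has three points below $r$. Then $(\lambda_t,o)$ is bad, a contradiction.
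\end{proof}

\begin{proof}[Proof of Proposition~\ref{res:two}]
Let $\lambda\in\Psp^{(2)}$, and suppose that $\supp\Phi\lambda$ contains three distinct points $u_1,u_2,u_3$. Lemma~\ref{res:nobad}, applied at the points of this support, shows that they are all at the same distance $D$ from each other. In particular, they are atoms.

Move both atoms of $\lambda$ along geodesics towards $u_1$. This defines a geodesic $(\lambda_t)$ from $\lambda$ to $\delta_{u_1}$, and we fix $t\in(0,1/2)$ small enough that $\lambda_t\in\Psp^{(2)}$. The image geodesic is induced by a dynamical plan from $\Phi\lambda$ to $\delta_{u_1}$. Hence $\supp\Phi\lambda_t$ contains $u_1$, as well as points $v_2,v_3$ with $d(v_i,u_i)=tD$ and $d(v_i,u_1)=(1-t)D$.

The distances from $v_2$ to $u_2,u_1,u_3$ are $tD$, $(1-t)D$, and at least $(1-t)D$. Since $(\lambda,v_2)$ is not bad, $d(v_2,u_3)=(1-t)D$. The distances from $u_3$ to $v_3,v_2,u_1$ are then $tD<(1-t)D<D$, so $(\lambda_t,u_3)$ is bad, which is impossible.

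Thus $\supp\Phi\lambda$ has at most two points, and it is not a singleton. The same holds for $\Phi^{-1}$.
\end{proof}

\subsection{Invariance of the weights}

Write $[x,y,a]\coloneqq a\delta_x+(1-a)\delta_y$, and endow $X^2$ with the geodesic distance
\begin{align*}
d_a\big((x,y),(x',y')\big)\coloneqq\big(a\,d^p(x,x')+(1-a)\,d^p(y,y')\big)^{1/p}.
\end{align*}

\begin{prop}\label{res:weights}
For each $a\in(0,1)$, there is an isometry $F_a$ of $(X^2,d_a)$ fixing the diagonal pointwise, such that $\Phi[x,y,a]=[F_a(x,y),a]$ for all $x,y$. Moreover, $F_a(x,y)$ is continuous in $a$.
\end{prop}

The proof measures the $p$-th variation of the curves $a\mapsto[x,y,a]$, a quantity that is also used in \cite{Var26}. For $p=2$, the function $\tau$ below is, up to a factor, the parameter that Kloeckner's exotic flow translates.

\begin{proof}
Let $\mathcal D\coloneqq\{(x,y,a)\mid x\neq y,\ 0<a<1\}$. The map $(x,y,a)\mapsto[x,y,a]$ is a two-sheeted covering $\mathcal D\to\Psp^{(2)}$, whose sheets are exchanged by $S(x,y,a)\coloneqq(y,x,1-a)$. If two triples are close enough to a given point of $\mathcal D$, then \eqref{eq:mono} forbids an optimal plan to charge both $(x,y')$ and $(y,x')$. Thus, for $a\leqslant a'$,
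\begin{align}\label{eq:locW}
W^p([x,y,a],[x',y',a'])=a\,d^p(x,x')+(a'-a)\,d^p(y,x')+(1-a')\,d^p(y,y').
\end{align}

\step{Local lifts}
By Proposition~\ref{res:two}, near each point of $\mathcal D$ the map $\Phi$ has exactly two continuous lifts, which differ by $S$. Let $(x,y,a)\mapsto(\tilde x,\tilde y,\tilde a)$ be one of them, defined on a product of small balls. If $a$ is fixed and $x,y$ move along geodesics with parameter $s$, then \eqref{eq:locW} gives $|\tilde a(s)-\tilde a(s')|\leqslant C|s-s'|^p$. As $p>1$, it follows that $\tilde a=\theta(a)$ depends on $a$ only.

The minimum of the potential of $[x,y,a]$ is $\kappa(a)\,d^p(x,y)$, where
\begin{align*}
\kappa(a)\coloneqq\min_{0\leqslant s\leqslant1}\big(as^p+(1-a)(1-s)^p\big)=\kappa(1-a)>0.
\end{align*}
Since $\Phi$ preserves potentials, $\kappa(\theta(a))\,d^p(\tilde x,\tilde y)=\kappa(a)\,d^p(x,y)$. Next, fix $x,y$ and let $a'\to a$. By \eqref{eq:locW},
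\begin{align*}
|a'-a|\,d^p(x,y)\geqslant|\theta(a')-\theta(a)|\,\big(d^p(\tilde x,\tilde y)+o(1)\big).
\end{align*}
Set $\tau(a)\coloneqq\int_{1/2}^ads/\kappa(s)$. The last two relations show that the pointwise Lipschitz constant of $\tau\circ\theta\circ\tau^{-1}$ is at most $1$ everywhere, so this map is $1$-Lipschitz. The inverse of our lift is a lift of $\Phi^{-1}$, to which the same argument applies. Hence $\tau\circ\theta=\pm\tau+c$ locally, for a constant $c$.

As $\tau(1-a)=-\tau(a)$, exactly one of the two lifts has the sign $+$. These lifts glue to a homeomorphism $\widetilde\Phi$ of $\mathcal D$ that commutes with $S$. It satisfies $\tau(\tilde a)=\tau(a)+c(x,y)$, where $c$ is locally constant on $\{x\neq y\}$ and $c(y,x)=-c(x,y)$.

\step{The function $c$ vanishes}
Let $x,y,z$ be distinct, and say that $x$ is \emph{between} $y$ and $z$ if $d(y,x)+d(x,z)=d(y,z)$. If this fails, a geodesic from $y$ to $z$ avoids $x$, and $c(x,y)=c(x,z)$. At most one of three distinct points is between the other two. So $|c|$ has the same value on the three sides of any triangle, and is therefore constant.

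Suppose that this constant is positive, and write $x<y$ if $c(x,y)>0$. If $x<y<z$, then $c(y,x)\neq c(y,z)$, so $y$ is between $x$ and $z$. Then $x$ is not between $y$ and $z$, and $c(x,z)=c(x,y)>0$. We have obtained a total order along which distances add up. This makes $X$ an interval, which is excluded. Hence $c=0$ and $\tilde a=a$.

\step{Extension to the diagonal}
Define $F_a(x,y)\coloneqq(\tilde x,\tilde y)$ for $x\neq y$, and $F_a(z,z)\coloneqq(z,z)$. This bijection of $X^2$ depends continuously on $a$. By \eqref{eq:locW}, it is a local isometry outside the diagonal. It also preserves the distance to each point $(z,z)$, because $d_a^p((x,y),(z,z))=U_{[x,y,a]}(z)$.

Consider a geodesic of $(X^2,d_a)$. If it avoids the diagonal, its image has the same length. If it meets the diagonal at $(z,z)$, we use the triangle inequality through this point. In both cases $F_a$ does not increase the distance between the endpoints. The same is true of $F_a^{-1}$, so $F_a$ is an isometry.
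\end{proof}

\subsection{Isometries of the square fixing the diagonal}

We are left with a question about $X$ alone, which is where the exponent $2$ and the Euclidean factor appear.

\begin{prop}\label{res:square}
Let $a\in(0,1)\setminus\{\frac12\}$ and $b\coloneqq1-a$. Let $F$ be an isometry of $(X^2,d_a)$ fixing the diagonal pointwise. If $p\neq2$, then $F$ is the identity. If $p=2$, there is $R\in O(k)$ such that
\begin{align}\label{eq:FR}
F\big((u,z),(v,w)\big)=\big((m-bR(v-u),z),\ (m+aR(v-u),w)\big),\qquad m\coloneqq au+bv.
\end{align}
\end{prop}

For $p\neq2$, we reduce to normed spaces by considering affine subsets of maximal dimension, an idea taken from \cite{FL08}. The following lemma is a variant of a result of that paper, and we give a short proof in the Appendix.

\begin{lem}\label{res:affine}
Let $C$ be a convex body in a finite-dimensional vector space. Let $\phi:C\to X$ be a Lipschitz map sending each affinely parametrized segment to a geodesic. Then $d(\phi(q),\phi(q'))=N(q-q')$ on $C\times C$, for some seminorm $N$.
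\end{lem}

A linear projection $P$ on a normed space is an \emph{$L^p$-projection} if $\|\xi\|^p=\|P\xi\|^p+\|\xi-P\xi\|^p$ for all $\xi$.

\begin{theorem*}[Behrends \cite{Beh76}]
If $p\neq2$, any two $L^p$-projections on a real Banach space commute.
\end{theorem*}

\begin{proof}[Proof of Proposition~\ref{res:square}]
We treat the two cases separately.

\step{The case $p=2$}
The space $(X^2,d_a)$ is geodesic and finite-dimensional. Its de Rham factors are $\R^k\times\R^k$ and two copies of each $Z_i$, with distances multiplied by $\sqrt a$ and $\sqrt b$ respectively. Hence $F$ is a product of isometries between factors. The coordinate of $F$ in a copy of $Z_i$ depends on a single factor. Since $F$ fixes the diagonal, this factor is a copy of $Z_i$, and the map between the two copies is the identity of $Z_i$. It is an isometry and $a\neq b$, so the two copies coincide.

On the Euclidean factor, $F$ is a linear isometry for $a|u|^2+b|v|^2=|m|^2+ab|v-u|^2$, and it fixes $\{u=v\}$ pointwise. It thus has the form $(m,v-u)\mapsto(m,R(v-u))$, which is \eqref{eq:FR}.

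\step{The case $p\neq2$: linearization}
Fix $x\neq y$. Consider the isometric embeddings $\iota:C\to X$ whose image contains $x$ and $y$, where $C$ is a convex body in a finite-dimensional normed space $V$. A geodesic from $x$ to $y$ provides one, and $\dim V\leqslant\dim X$. Choose one with $\dim V$ maximal.

Write $F=(F_1,F_2)$ and $\phi_i(s,t)\coloneqq F_i(\iota(s),\iota(t))$. The map $F\circ(\iota\times\iota)$ sends segments of $C\times C$ to geodesics of $(X^2,d_a)$. By strict convexity of the $\ell^p$ norm, both components of such a geodesic are geodesics. Lemma~\ref{res:affine} then gives seminorms $N_1,N_2$ on $V^2$ with
\begin{align*}
d(\phi_i(\xi),\phi_i(\xi'))=N_i(\xi-\xi'),\qquad aN_1^p(s,t)+bN_2^p(s,t)=a\|s\|^p+b\|t\|^p,\qquad N_i(s,s)=\|s\|.
\end{align*}
Each $\phi_i$ induces an isometric embedding of a convex body of $V^2/\ker N_i$, whose image contains $\iota(C)$. By maximality, $\dim(V^2/\ker N_i)\leqslant\dim V$, so $\ker N_i$ is a complement of the diagonal. Therefore $N_i(\xi)=\|T_i\xi\|$, for a linear map $T_i:V^2\to V$ with $T_i(s,s)=s$. Then $T\coloneqq(T_1,T_2)$ fixes the diagonal, and is a linear isometry of $V^2$ for the norm $(a\|s\|^p+b\|t\|^p)^{1/p}$.

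\step{The case $p\neq2$: conclusion}
The maps $P(s,t)\coloneqq(s,0)$ and $Q\coloneqq TPT^{-1}$ are $L^p$-projections, so they commute. Hence $Q(s,t)=(Q_1s,Q_2t)$, where $Q_1,Q_2$ are $L^p$-projections of $V$. These commute as well, so $V$ is spanned by common eigenvectors. Let $s$ be one of them, with eigenvalues $\varepsilon_1,\varepsilon_2\in\{0,1\}$. Taking norms in $Q(s,s)=T(s,0)$ gives $a\varepsilon_1+b\varepsilon_2=a$. As $a\neq b$, this forces $(\varepsilon_1,\varepsilon_2)=(1,0)$.

Thus $Q=P$, and $T(s,0)=Q(s,s)=(s,0)$ for all $s$, so that $T$ is the identity. Finally,
\begin{align*}
d(\phi_1(s,t),\iota(s))=N_1(0,t-s)=0\qquad\text{and}\qquad d(\phi_2(s,t),\iota(t))=N_2(s-t,0)=0.
\end{align*}
In particular, $F(x,y)=(x,y)$.
\end{proof}

\subsection{From two-point measures to all measures}

The last ingredient is that a finitely supported measure is determined by its distances to $\Psp^{(2)}$. It plays the role of the Radon transform of \cite{Klo10,BK16}.

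\begin{lem}\label{res:radon}
If $\Phi$ fixes every element of $\Psp^{(2)}$, then $\Phi$ is the identity.
\end{lem}

\begin{proof}
Let $x\neq y$, and let $q_\mu$ be the quantile function of $(f_{x,y})_\#\mu$. A plan from $\mu$ to $[x,y,a]$ amounts to choosing the part $\mu'\leqslant\mu$, of mass $a$, that is sent to $x$. Hence
\begin{align*}
W^p(\mu,[x,y,a])=U_\mu(y)+\min_{\mu'}\int f_{x,y}\,d\mu'=U_\mu(y)+\int_0^aq_\mu(s)\,ds.
\end{align*}
Letting $a$ vary, we see that $f_{x,y}$ has the same law under $\mu$ and $\Phi\mu$.

Let $\mu$ have finite support $A$, and let $x\in X$. For $z\in A\setminus\{x\}$, the equality $f_{x,y}(x)=f_{x,y}(z)$ is equivalent to $f_{x,z}(y)=-d^p(x,z)$. By Lemma~\ref{res:descent}, it holds only for a nowhere dense set of $y$. So there is $y\neq x$ such that $f_{x,y}(x)\notin f_{x,y}(A\setminus\{x\})$.

If $x\notin A$, then $f_{x,y}(x)$ lies outside the support of the common law, so $x\notin\supp\Phi\mu$. Thus $\supp\Phi\mu\subset A$. If $x\in A$, the mass that the common law gives to $f_{x,y}(x)$ then equals both $\mu(\{x\})$ and $\Phi\mu(\{x\})$. Hence $\Phi\mu=\mu$, and we conclude by density.
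\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:fix}]
Let $F_a$ be given by Proposition~\ref{res:weights}. If $p\neq2$, then $F_a$ is the identity for $a\neq\frac12$ by Proposition~\ref{res:square}, and for $a=\frac12$ by continuity. Lemma~\ref{res:radon} gives the result.

If $p=2$, then $F_a$ has the form \eqref{eq:FR} for some $R_a\in O(k)$. Again this extends to $a=\frac12$ by continuity, and $R_a$ is continuous in $a$. We claim that $R_a$ is constant. Fix a unit vector $e\in\R^k$ and $z\in Z$, and set $x=(0,z)$ and $y=(e,z)$. For $a<a'$ close enough to a given weight, \eqref{eq:locW} describes the optimal plan between $[x,y,a]$ and $[x,y,a']$, as well as the one between their images. Evaluating both costs with \eqref{eq:bary}, we find
\begin{align*}
0=W^2\big(\Phi[x,y,a],\Phi[x,y,a']\big)-W^2\big([x,y,a],[x,y,a']\big)=2a(1-a')\,(1-R_ae\cdot R_{a'}e).
\end{align*}
So $R_ae$ is locally constant in $a$, which proves the claim. If $R$ is the common value, then \eqref{eq:FR} says that $\Phi$ and $\Phi_R$ agree on $\Psp^{(2)}$. By Lemma~\ref{res:radon}, $\Phi_R^{-1}\circ\Phi$ is the identity.
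\end{proof}

\begin{rem}[Compact spaces]
A bounded space has no Euclidean factor. Hence $\Psp_p(X)$ is rigid for all $1<p<\infty$ over every compact Alexandrov space of finite dimension and every compact $\mathrm{RCD}(K,N)$ space with $N<\infty$, the case of segments being given by \cite{GTV20}.
\end{rem}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{res:affine}]
Let $q$ be an interior point of $C$, and $v$ a vector. The chord of $C$ through $q$ in the direction $v$ is sent to a geodesic. So there is $N_q(v)\geqslant0$ such that
\begin{align*}
d\big(\phi(q+sv),\phi(q+s'v)\big)=|s-s'|\,N_q(v)
\end{align*}
whenever both points lie in $C$. The function $N_q$ is even and positively homogeneous. It is also Lipschitz, with the same constant as $\phi$.

Fix a Euclidean ball $B(q_0,2r)\subset C$. Let $q,q'\in B(q_0,r)$, $w\coloneqq q'-q$ and $|v|<r$. The triangle inequality through $\phi(q)$ gives
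\begin{align*}
2N_{q'}(v)=d\big(\phi(q'-v),\phi(q'+v)\big)\leqslant N_q(v-w)+N_q(v+w).
\end{align*}
Let $\chi\geqslant0$ be smooth and compactly supported in $B(0,r)$, and set $G(q)\coloneqq\int N_q(v)\chi(v)\,dv$. Integrating the previous inequality against $\chi$ and changing variables,
\begin{align*}
G(q')\leqslant\int N_q(v)\,\frac{\chi(v+w)+\chi(v-w)}2\,dv\leqslant G(q)+M|w|^2,
\end{align*}
where $M$ does not depend on $q,q'$. By symmetry, $|G(q')-G(q)|\leqslant M|q'-q|^2$, so $G$ is constant on $B(q_0,r)$. As $\chi$ is arbitrary, $N_q$ is locally constant in $q$, and hence equals a single function $N$ on the interior of $C$. The formula $d(\phi(q),\phi(q'))=N(q-q')$ holds there, and extends to $C$ by continuity. The triangle inequality in $X$ shows that $N$ is subadditive.
\end{proof}

\end{document}
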